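\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
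\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\Kvar}{K_0(\mathrm{Var}_{\kk})}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\title[Betti numbers of fat nodes]{Betti numbers of Hilbert schemes of two fat branches, and the fat node in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jiang and Oblomkov computed the classes of the punctual Hilbert schemes of the curve $x^uy^v=0$ in the Grothendieck ring, and asked whether their formula gives the Betti numbers. We show that it does, for all $u$ and $v$: the integral homology is torsion-free, vanishes in odd degrees and coincides with the Chow groups. We prove the same, with an explicit formula, for two smooth branches of arbitrary multiplicities and arbitrary order of contact. For these curves the Hilb--Quot correspondence therefore holds in integral cohomology. It comes from an isomorphism of Chow groups which acts on tautological Chern numbers by Lagrange inversion. We also extend the motivic formula for $x^uy^v=0$ to Quot schemes of free modules of every rank, where the numerator is a specialization of a modified Macdonald polynomial.
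\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the integral cohomology groups of the punctual Hilbert schemes of a plane curve formed by two smooth branches with multiplicities. Section~\ref{ss:context} gives the background, Section~\ref{ss:results} states the results, and Section~\ref{ss:strategy} outlines the proofs.

\subsection{Hilbert schemes and Quot schemes of fat curves}\label{ss:context}
Let $\kk$ be a field and $R=\kk[[x,y]]$. For a finitely generated $R$-module $E$, let $\Quot_n(E)$ be the projective variety of submodules of colength $n$, with its reduced structure. The punctual Hilbert scheme of a germ $C=\{f=0\}$ is $\Hilb_n(C,0)=\Quot_n(R/f)$.

Much of the interest in these varieties comes from the work of Oblomkov, Rasmussen and Shende \cite{ORS}, who compared them with the homology of the link of $C$. Kivinen and Trinh \cite{KT} compared them with the Quot schemes of the normalization. Their prediction is that the two motivic generating series differ by the substitution $\LL\mapsto Q\LL$, where $\LL=[\AAA^1]$ and $Q$ records colength. Huang, Jiang and Oblomkov \cite{HJO1,HJO} extended it to non-reduced curves, matching a branch of multiplicity $a$ with $a$ copies of its normalization.

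We consider, for $m\ge1$ and $u,v\ge0$,
\[
h=x^m-y,\qquad C_{u,v;m}=\{h^uy^v=0\},\qquad E_{u,v;m}=(R/h)^u\oplus(R/y)^v .
\]
Every germ with two smooth branches has this form, $m$ being the intersection number of the branches. For $m=1$ it is isomorphic to the \emph{fat node} $C_{u,v}=\{x^uy^v=0\}$. The following was known about the fat node.
\begin{itemize}[leftmargin=2em]
\item Its Hilbert schemes have affine pavings if $u=0$, by Bejleri \cite{Bej}, and if $\min(u,v)\le2$, by Luan \cite{Luan}. In these cases the Betti numbers are known.
\item For all $u,v$, the classes of $\Hilb_n(C_{u,v},0)$ and $\Quot_n(E_{u,v;1})$ in $\Kvar$ are computed in \cite[Thm.~A]{HJO}, and they are related by $\LL\mapsto Q\LL$.
\end{itemize}
The class of a singular variety sees its cohomology only up to cancellation between even and odd degrees. The strata of \cite{HJO} have the form $\AAA^\delta\times\GG_m^\tau$ and do not exclude such cancellation. Whether the cohomology is pure and even is asked in \cite[Question~11.2]{HJO}. The case $m>1$ is raised in \cite[Question~11.4]{HJO}, and for $\min(u,v)=1$ its classes are computed in \cite[\S6.4]{HJO}.

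\subsection{The results}\label{ss:results}
Following De Concini, Lusztig and Procesi \cite{DLP}, a complex variety $Z$ has \emph{property} (S) if its integral Borel--Moore homology is torsion-free and zero in odd degrees, and the cycle maps $A_d(Z)\to H^{\mathrm{BM}}_{2d}(Z;\ZZ)$ from the Chow groups are isomorphisms. We then put $p(Z;q)=\sum_d\rk A_d(Z)\,q^d$. If $Z$ is also projective, then $H^*(Z;\ZZ)$ is torsion-free and even, $H^{2d}(Z)$ is pure of type $(d,d)$, and $p(Z;T^2)$ is the Poincar\'e polynomial.

Write $(Q;q)_n=\prod_{i=0}^{n-1}(1-Qq^i)$, and define
\begin{align}
g_{v;m}(q,Q,z)&=\sum_{v=k_0\ge k_1\ge\dots\ge k_m\ge0}\frac1{(Qq^{v-k_m};q)_{k_m}}\prod_{i=1}^m\qbin{k_{i-1}}{k_i}{q}\big(Qzq^{v-k_{i-1}}\big)^{k_i},\label{eq:g}\\
F_{u,v;m}(q,Q)&=\frac{g_{v;m}(q,Q,q^u)}{(Q;q)_u}.\notag
\end{align}
For $m=1$ this is the function $F_{u,v}$ of \cite{HJO}, by \cite[\S5.4]{HJO}.

\begin{mainthm}[Sections \ref{sec:quot} and \ref{sec:betti}]\label{thmA}
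Let $m\ge1$, $u,v\ge0$ and $\kk=\CC$.
\begin{enumerate}[label=(\alph*)]
\item (Hilbert side) Every $\Hilb_n(C_{u,v;m},0)$ has property \textup{(S)}, and
\[
\sum_{n,d}\rk H^{2d}\big(\Hilb_n(C_{u,v;m},0);\ZZ\big)\,q^dQ^n=F_{u,v;m}(qQ,Q).
\]
\item (Quot side) Every $\Quot_n(E_{u,v;m})$ has an affine paving, and
\[
\sum_{n,d}\rk H^{2d}\big(\Quot_n(E_{u,v;m});\ZZ\big)\,q^dQ^n=F_{u,v;m}(q,Q).
\]
\item Consequently $H^{2d}(\Hilb_{n+d}(C_{u,v;m},0);\ZZ)\cong H^{2d}(\Quot_n(E_{u,v;m});\ZZ)$ for all $n,d$, and both sides have no odd cohomology.
\end{enumerate}
Over any field, the two series at $q=\LL$ are the generating series of the classes in $\Kvar$.
\end{mainthm}

The last sentence for $m=1$ is \cite[Thm.~A]{HJO}, which our proof does not use. Part (a) also shows that the ordinary and the virtual form of the colored Oblomkov--Rasmussen--Shende conjecture for the fat node \cite[\S10.2]{HJO} are equivalent.

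Part (c) has a canonical source. The \emph{contact length} of a submodule $L\subseteq E$ is $j_h(L)=\dim E/(L+hE)$. Let $X^n_k(E)\subseteq\Quot_n(E)$ be the locally closed \emph{contact stratum} where $j_h=k$. Each side of Theorem~\ref{thmA} is built by affine bundles from the contact strata of one of the modules
\[
E^{\sH}=R/y^v,\qquad E^{\sQ}=(R/y)^v .
\]

\begin{mainthm}[Section \ref{sec:betti}]\label{thmB}
Over $\CC$, the strata $X^n_k(E^{\sQ})$ and $X^n_k(E^{\sH})$ have property \textup{(S)}, and Lagrange inversion of Chern numbers induces isomorphisms
\[
A_d\big(X^n_k(E^{\sQ})\big)\xrightarrow{\ \sim\ }A_d\big(X^{n+d}_k(E^{\sH})\big).
\]
More generally every $X^n_k(R/h^uy^v)$ has property \textup{(S)}, and
\[
\sum_{n,k}p\big(X^n_k(R/h^uy^v);q\big)\,Q^nz^k=\frac{g_{v;m}\big(qQ,Q,(qQ)^uz\big)}{(Qz;qQ)_u}.
\]
\end{mainthm}

This gives a geometric reason for the substitution $\LL\mapsto Q\LL$, as sought in \cite[Question~11.5]{HJO}. The last result extends the formula for the fat node to every rank. Let $\widetilde H_{(r^v)}[X;q,t]$ be the modified Macdonald polynomial of the partition with $v$ parts equal to $r$. Square brackets denote plethystic substitution in $X$.

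\begin{mainthm}[Section \ref{sec:rank}]\label{thmC}
Let $r\ge1$ and $u,v\ge0$, let $\kk$ be any field, and put $s=Q\LL^r$. In $\Kvar[[Q]]$,
\[
\sum_n\big[\Quot_n\big((R/x^uy^v)^r\big)\big]\,Q^n=\frac{\widetilde H_{(r^v)}[1-Q+Qs^u;\LL,s]}{\prod_{b=0}^{u-1}(Qs^b;\LL)_r\ \prod_{b=0}^{v-1}(Qs^b;\LL)_r}.
\]
\end{mainthm}

The corresponding count of points over finite fields is due to Huang, Jiang and Oblomkov. They announce it in \cite[Thm.~11.1]{HJO}, defer the proof to a sequel, and ask for the motivic statement in \cite[Question~11.6]{HJO}. For reduced curves in higher rank see \cite{HJ}, and for normalization modules of a branch see \cite{Obl}.

\subsection{How the results are proved}\label{ss:strategy}
The elementary modification of \cite[\S4]{HJO} removes the branch $\{h=0\}$ and leaves the contact strata of $E^{\sH}$. These are not unions of Bejleri's cells, and we do not try to decompose them. We resolve them by the projective varieties of chains
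\[
E\supseteq L_1\supseteq\dots\supseteq L_\ell\supseteq hL_1 .
\]
For both $E^{\sH}$ and $E^{\sQ}$ the varieties of chains have affine pavings. So the homology of a contact stratum is governed by a complex of Chow groups, whose differential forgets members of a chain. For $E^{\sQ}$ this complex is easily seen to be a resolution.

The main step shows that the two complexes are isomorphic. We record a cycle by integrating over it the universal multiplicative class $\phi(E/L_1)$, where $\phi(\xi)=\sum\phi_i\xi^i$, times polynomials in the Chern roots $\xi_i$ of the successive quotients. The change of variable $\xi\mapsto\xi/\phi(\xi)$ turns the resulting functionals for $E^{\sQ}$ into those for $E^{\sH}$. It commutes with forgetting, and it raises the colength of a $d$-dimensional cycle by $d$.

Several ingredients have precedents. Varieties of chains are the parabolic Hilbert and Quot schemes of \cite{GSV,KT}. The reflection, rotation and Gysin operators of Lemma~\ref{lem:operators} are of the kind used by Gorsky, Simental and Vazirani \cite{GSV} in equivariant homology, and the product there is the Pontryagin product familiar for lattices \cite{Mitchell}. Lagrange inversion is known to govern tautological classes on Hilbert schemes of the plane \cite{Lehn,BNW}. The closest homological comparison of the two sides is Kivinen's \cite{Kiv}. It treats the reduced curves $y^n=x^m$ with $m,n$ coprime, with rational coefficients, and also uses Chern classes of the universal quotient.

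\subsection{Further results and limits}
For a thickened cusp there is a direct paving. Together with Theorem~\ref{thmA} it gives property (S) for every germ whose reduction has multiplicity at most two (Corollary~\ref{cor:double}). We do not construct affine pavings of $\Hilb_n(C_{u,v;m},0)$, and we do not determine the Betti numbers in rank $r\ge2$. In fact the first assertion of Theorem~\ref{thmB} fails in rank two (Example~\ref{ex:negative}).

\subsection{Organization}
Sections~\ref{sec:prelim}--\ref{sec:modification} reduce both sides to contact strata, and Section~\ref{sec:chains} resolves these by chains. Section~\ref{sec:lagrange} contains the main step. Section~\ref{sec:betti} proves Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec:rank}, which is independent of Sections~\ref{sec:lagrange} and~\ref{sec:betti}, proves Theorem~\ref{thmC}. Section~\ref{sec:questions} lists open questions.

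\subsection{Conventions}
Varieties are reduced. We write $\mm=(x,y)$, $\cO=R/y=\kk[[x]]$, $\col L=\dim_\kk E/L$ and $(L:h)=\{e\in E:he\in L\}$. The kernel and cokernel of $h$ on $E/L$ have the same dimension, so $j_h(L)=\dim(L:h)/L$. The symbol $[c>c']$ is $1$ if $c>c'$ and $0$ otherwise.

\section{Preliminaries}\label{sec:prelim}

This section fixes our language for pavings and proves a lemma which produces the affine bundles used later.

A finite partition of a variety into locally closed pieces is \emph{filtrable} if the pieces can be ordered so that every initial union is closed. Level sets of finitely many semicontinuous integer-valued functions form such a partition. An \emph{affine paving} is a filtrable partition into affine spaces. An \emph{affine bundle} is a torsor under a vector bundle. Over an affine space it is again an affine space, by the Quillen--Suslin theorem.

We use the following facts from \cite[\S1]{DLP}. If the pieces of a filtrable partition have property (S), so does the whole variety. The localization sequences of Chow groups are then short exact, and $p$ is additive. An affine bundle of rank $d$ over a variety with property (S) has property (S), and $p$ is multiplied by $q^d$. In particular paved varieties have property (S).

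Let $0\to E'\to E\to E''\to0$ be an exact sequence of finitely generated $R$-modules. Consider tuples $(L_1,\dots,L_\ell)$ of submodules of finite colength of $E$, subject to finitely many conditions $fL_i\subseteq L_j$ with $f\in R$. The intersections $L'_i=L_i\cap E'$ and the images $L_i''\subseteq E''$ satisfy the same conditions, and $\col L_i''$ is upper semicontinuous. After fixing all $\col L_i'$ and $\col L_i''$ we obtain a morphism $P\to P'\times P''$ between varieties of such tuples.

\begin{lemma}\label{lem:linear}
If all geometric fibres of $P\to P'\times P''$ over a subvariety $B$ are non-empty of dimension $d$, then the preimage of $B$ is an affine bundle of rank $d$ over $B$.
\end{lemma}
\begin{proof}
Work modulo a high power of $\mm$ and choose a $\kk$-linear splitting of $E\to E''$. Over a point $(L'_\bullet,L''_\bullet)$, the subspace $L_i$ is the graph of a linear map $\sigma_i:L_i''\to E'/L_i'$. Each condition $fL_i\subseteq L_j$, including stability under $x$ and $y$, is an inhomogeneous linear equation in $\sigma_i$ and $\sigma_j$. The preimage of $B$ is thus the inverse image of a section under a map of vector bundles on $B$. By hypothesis this map has constant rank and the section lies in its image at every point. As $B$ is reduced, the kernel and image are subbundles and the section lies in the image. The solutions form a torsor under the kernel.
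\end{proof}

All fibre computations below are valid after any extension of $\kk$, so we carry them out over $\kk$.

\section{The Quot side}\label{sec:quot}

The Quot side is paved using Schubert cells of the affine Grassmannian. Recall the standard facts about the action of $\mathrm{GL}_v(\cO)$ on lattices $L\subseteq E^{\sQ}=\cO^v$, see \cite[\S2.1]{Zhu}. The orbits are indexed by the sequences $k_i=\dim x^{i-1}T/x^iT$, $i\ge1$, where $T=\cO^v/L$. Such an orbit has dimension $\sum_ik_i(v-k_i)$ and is an iterated affine bundle over the variety of flags of dimensions $k_i$ in $\kk^v$. With $k_0=v$, its class is therefore
\begin{equation}\label{eq:orbit}
\prod_{i\ge1}\qbin{k_{i-1}}{k_i}{\LL}\LL^{k_i(v-k_{i-1})}.
\end{equation}
The orbits of an Iwahori subgroup form an affine paving, and their orbit maps have sections. Finally, by \cite[\S3.1]{HJO},
\begin{equation}\label{eq:dvr}
\sum_n[\Quot_n(\cO^v)]\,Q^n=\frac1{(Q;\LL)_v}.
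\end{equation}

\begin{proposition}\label{prop:quot}
The varieties $X^n_k(E^{\sQ})$ and $\Quot_n(E_{u,v;m})$ have affine pavings, and
\[
\sum_{n,k}[X^n_k(E^{\sQ})]\,Q^nz^k=g_{v;m}(\LL,Q,z),\qquad\sum_n[\Quot_n(E_{u,v;m})]\,Q^n=F_{u,v;m}(\LL,Q).
\]
\end{proposition}
\begin{proof}
On $E^{\sQ}$ the element $h$ acts as $x^m$, so $j_h(L)=k_1+\dots+k_m$. Hence $X^n_k(E^{\sQ})$ is a union of Iwahori orbits. Sum \eqref{eq:orbit} with weight $Q^{\sum k_i}$, first over $k_{m+1},k_{m+2},\dots$. Since $v-k_{i-1}=(v-k_m)+(k_m-k_{i-1})$, the factors with $i>m$ sum to the series \eqref{eq:dvr} in rank $k_m$, evaluated at $Q\LL^{v-k_m}$. This gives \eqref{eq:g}.

Apply Lemma~\ref{lem:linear} to $E^{\sQ}\subseteq E_{u,v;m}$. The module $L''\subseteq(R/h)^u$ is free of rank $u$ over the discrete valuation ring $R/h$. The fibre over $(L',L'')$ is $\Hom_R(L'',E^{\sQ}/L')$, of dimension $u\,j_h(L')$. So $\Quot_n(E_{u,v;m})$ has a filtrable partition into affine bundles of rank $uk$ over the paved varieties $X^{n'}_k(E^{\sQ})\times\Quot_{n-n'}((R/h)^u)$. The second formula now follows from \eqref{eq:dvr}.
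\end{proof}

\section{Elementary modifications along a branch}\label{sec:modification}

We next remove a smooth branch from the curve. In rank one the statements of this section are those of \cite[\S4, \S6.4]{HJO}, and the argument adapts to rank $r$. Here $h$ may be any element of $\mm\setminus\mm^2$. Put $W=R^r$, and write a bar for images in $\overline W=W/hW$.

\begin{proposition}\label{prop:modification}
Let $J\subseteq W$ and $M\subseteq\overline W$ have finite colength. The submodules $L\subseteq W$ with $(L:h)=J$ and $\overline L=M$ form an affine space of dimension $r\,j_h(J)$ if $M\subseteq\overline J$, and do not exist otherwise. They satisfy $j_h(L)=\col M$ and $\col L=\col J+\col M$.
\end{proposition}
\begin{proof}
The condition $(L:h)=J$ means $L\cap hW=hJ$, and it forces $L\subseteq J$. So the required $L$ correspond to the sections over $M$ of the surjection of $R/h$-modules $J/hJ\to\overline J$. Its kernel is isomorphic to $(J:h)/J$, of dimension $j_h(J)$, and $M$ is free of rank $r$ over $R/h$. The last assertion follows from $0\to W/J\to W/L\to\overline W/M\to0$.
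\end{proof}

\begin{corollary}\label{cor:peel}
Let $f\in R$ and $s=Q\LL^r$, and put $G_u(z)=\sum_{n,k}[X^n_k(W/h^ufW)]\,Q^nz^k$.
\begin{enumerate}[label=(\alph*)]
\item $G_u(z)=G_0(s^uz)\big/\prod_{b=0}^{u-1}(Qs^bz;\LL)_r$.
\item If $r=1$ and $u\ge1$, then $X^n_k(R/h^uf)$ has a filtrable partition into affine bundles of rank $k'$ over $X^{n-k}_{k'}(R/h^{u-1}f)$, for $0\le k'\le k$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $h^ufW\subseteq L$ if and only if $h^{u-1}fW\subseteq J$. By Lemma~\ref{lem:linear}, applied to $hW\subseteq W$, the map $L\mapsto(J,M)$ is an affine bundle of rank $rk'$ over the pairs with $j_h(J)=k'$ and $M\subseteq\overline J$. If $r=1$, then $M$ is determined by its colength, which gives (b). In general $\overline J$ is free of rank $r$. So the pairs with $\dim\overline J/M=e$ form a piecewise trivial fibration over the variety of all such $J$, with fibre $\Quot_e(\cO^r)$. Here $k=k'+e$, and \eqref{eq:dvr} gives $G_u(z)=G_{u-1}(sz)/(Qz;\LL)_r$.
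\end{proof}

\section{Chains and the resolution of a contact stratum}\label{sec:chains}

This section expresses the class and the homology of a contact stratum through varieties of chains. It then paves these varieties for $E^{\sQ}$ and $E^{\sH}$.

\subsection{The resolution}\label{ss:cube}
Let $h\in\mm$ act injectively on $E$, with $N=\dim E/hE<\infty$. Then $\dim L/hL=N$ for every $L$ of finite colength, and $j_h(L)\le N$.

\begin{definition}
Let $\nu=(\nu_1,\dots,\nu_\ell)$ be non-negative integers with sum $N$. A \emph{chain of type $\nu$} is a sequence of submodules of finite colength
\[
E\supseteq L_1\supseteq\dots\supseteq L_\ell\supseteq L_{\ell+1}=hL_1,\qquad\dim L_i/L_{i+1}=\nu_i .
\]
Let $P^n_\nu(E)$ be the projective variety of such chains with $\col L_1=n$. We write $Y^n(E)$ for the variety of \emph{complete} chains, those of type $(1,\dots,1)$.
\end{definition}

If $\ell\ge2$, omitting any one of $L_1,\dots,L_\ell$ leaves a chain. We call the resulting morphisms \emph{forgetful maps}.

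Fix $n$ and $0\le k\le N$. For $S\subseteq\{k+1,\dots,N\}$ let $\Sigma_S$ be the variety of submodules $L\in\Quot_n(E)$ together with nested submodules
\[
L\subseteq L^{(j)}\subseteq(L:h),\qquad\dim L^{(j)}/L=j,\qquad j\in S\cup\{k\}.
\]
If $S=\{j_1<\dots<j_p\}$ and $j_0=k$, then
\begin{equation}\label{eq:Sigma}
\Sigma_S=P^{\,n-j_p}_\nu(E),\qquad\nu=(j_p-j_{p-1},\dots,j_1-j_0,\,k,\,N-j_p).
\end{equation}
The forgetful maps $\Sigma_S\to\Sigma_{S\setminus\{j\}}$ form a commutative cube. Their pushforwards, with alternating signs, define a complex
\[
C_\bullet^{n,k}(E),\qquad C_p=\bigoplus_{|S|=p}A_*(\Sigma_S).
\]
Consider the part of the cube over the locus $j_h(L)=j$. It is empty for $j<k$, and otherwise:
\begin{itemize}[leftmargin=3em]
\item[($*$)] For $j=k$, only $\Sigma_\varnothing$ is non-empty there, and it equals $X^n_k(E)$. For $j>k$, every map $\Sigma_{S\cup\{j\}}\to\Sigma_S$ with $j\notin S$ is an isomorphism there.
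\end{itemize}
Indeed, over this locus $L^{(j)}$ has to be $(L:h)$.

\begin{proposition}\label{prop:cube}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $[X^n_k(E)]=\sum_S(-1)^{|S|}[\Sigma_S]$ in $\Kvar$.
\item Let $\kk=\CC$. Suppose that all $\Sigma_S$ have property \textup{(S)}, that $H_p(C_\bullet)=0$ for $p>0$, and that $H_0(C_\bullet)$ is torsion-free. Then $X^n_k(E)$ has property \textup{(S)}, and $A_*(X^n_k(E))=H_0(C_\bullet)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is immediate from ($*$). For (b), let $\iota$ be the open embedding of $X=X^n_k(E)$ in $\Sigma_\varnothing$, and let $\pi_S:\Sigma_S\to\Sigma_\varnothing$ be the projection. Represent $R\pi_{S*}\ZZ$ by the pushforward of the Godement resolution, and form the total complex $K$ of the resulting cube. For $S\ne\varnothing$ the image of $\pi_S$ misses $X$, so there is a natural map $\iota_!\ZZ\to K$. It is a quasi-isomorphism on stalks, by proper base change and ($*$). Hence there is a spectral sequence
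\[
E_1^{p,i}=\bigoplus_{|S|=p}H^i(\Sigma_S;\ZZ)\ \Longrightarrow\ H^{p+i}_c(X;\ZZ).
\]
Its odd rows vanish, and its even rows are dual to $C_\bullet$. By hypothesis $C_\bullet$ is a free resolution of the free group $H_0(C_\bullet)$. So $E_2$ is concentrated in the column $p=0$, and $H^*_c(X;\ZZ)$ is the dual of $H_0(C_\bullet)$. Dually, restriction to $X$ induces an isomorphism $H_0(C_\bullet)\to H_*^{\mathrm{BM}}(X;\ZZ)$. This factors through the surjection $H_0(C_\bullet)\to A_*(X)$, so both factors are isomorphisms.
\end{proof}

\subsection{Chains of lattices}
From here to the end of Section~\ref{sec:lagrange} we take $h=x^m-y$ and $v\ge1$. For both $E^{\sQ}$ and $E^{\sH}$ we have $N=mv$.

\begin{proposition}\label{prop:chainsQ}
Let $\kk=\CC$.
\begin{enumerate}[label=(\alph*)]
\item Every $P^n_\nu(E^{\sQ})$ has an affine paving. There is a polynomial $B^{\sQ}$ with $B^{\sQ}(1)=N!/m!^v$ such that $\sum_np(Y^n(E^{\sQ});q)\,Q^n=B^{\sQ}(q)/(Q;q)_v$.
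\item The complexes $C^{n,k}_\bullet(E^{\sQ})$ satisfy the hypotheses of Proposition~\ref{prop:cube}(b).
\end{enumerate}
\end{proposition}
\begin{proof}
We use the theorem that the variety of partial flags of given type which are stable under a nilpotent operator has an affine paving \cite{Shimomura,Fresse}.

(a) The projection to $L_1$ is equivariant. Over an Iwahori orbit it is therefore a product, whose fibre is the variety of $x$-stable flags in $(\cO/x^m)^v$. This gives the paving and the series, $B^{\sQ}$ being the polynomial $p$ of the fibre for complete flags. Its Euler characteristic is the number $N!/m!^v$ of fixed points of $\GG_m^v$.

(b) Project $\Sigma_S$ to $L$ instead. The fibres are varieties of stable flags in $(L:h)/L$, so the part of $\Sigma_S$ over $\{j_h(L)=j\}$ is paved. The closed sets $\{j_h\ge j\}$ thus filter $C_\bullet$, and the graded pieces are the complexes formed by the Chow groups of these parts. By ($*$) these are acyclic for $j>k$. For $j=k$ we get the free group $A_*(X^n_k(E^{\sQ}))$ in degree zero.
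\end{proof}

\subsection{Chains on a fat line}
The next paving extends Bejleri's \cite{Bej}, which is the case $\ell=1$.

\begin{proposition}\label{prop:chainsH}
Over any field, every $P^n_\nu(E^{\sH})$ has an affine paving, whose cell dimensions do not depend on the field. There is a polynomial $B^{\sH}$ with $B^{\sH}(1)=N!/m!^v$ such that, over $\CC$,
\[
\sum_np(Y^n(E^{\sH});q)\,Q^n=\frac{B^{\sH}(qQ)}{(Q;qQ)_v}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Rank one.} A chain $M_\bullet$ in $\cO$ is given by an integer $a\ge0$ and a multiset $b=\{c_1\le\dots\le c_m\}$ of elements of $\{1,\dots,\ell\}$, through
\[
M_i=x^{\,a+\#\{t\,:\,c_t<i\}}\cO .
\]
A chain in $E=E^{\sH}$ induces a chain on each $y^{j-1}E/y^jE\cong\cO$, with data $(a_j,b_j)$ for $1\le j\le v$. These data are equivalent to the colengths of the images of the $L_i$ in the $E/y^jE$. So they define a filtrable partition.

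\emph{Step 2. Extending a chain.} Let $v\ge2$ and $E'=yE\cong R/y^{v-1}$. Fix a chain $L'_\bullet$ in $E'$, with data $(a',b')$ on $E'/yE'$, and a chain $M_\bullet$ in $E/E'=\cO$, with data $(a,b)$. We determine the chains in $E$ which induce both.

Regard $\bigoplus_{i=1}^\ell M_i$ and $\bigoplus_{i=1}^\ell E/L'_i$ as $\ZZ/\ell$-graded modules over $R[\zeta]/(\zeta^\ell-h)=\kk[[x,\zeta]]$. Here $\zeta$ is the natural map from degree $i+1$ to degree $i$, and multiplication by $h$ from degree $1$ to degree $\ell$. The required chains correspond to the graded homomorphisms from the first module to the second which lift the inclusions $M_i\subseteq\cO$. The first module is free over $\kk[[\zeta]]$ on the elements $\epsilon_t=x^{a+t-1}\in M_{c_t}$, and
\[
x\epsilon_t=\zeta^{c_{t+1}-c_t}\epsilon_{t+1}\quad(t<m),\qquad x\epsilon_m=\zeta^{\ell+c_1-c_m}\epsilon_1 .
\]
Write the image of $\epsilon_t$ as $x^{a+t-1}+\gamma_t$ with $\gamma_t\in E'/L'_{c_t}$. The conditions on the $\gamma_t$ are
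\begin{equation}\label{eq:system}
x\gamma_t-\gamma_{t+1}=0\ \text{ in }E'/L'_{c_t}\quad(t<m),\qquad x\gamma_m-h\gamma_1=-yx^a\ \text{ in }E'/L'_{c_m}.
\end{equation}

The left sides define an endomorphism of $(E')^m$. Since $x^m-h=y$, the map $(\eta_t)\mapsto\sum_tx^{m-t}\eta_t$ identifies its cokernel with $E'/yE'$. The induced endomorphism of the finite-dimensional space $\bigoplus_tE'/L'_{c_t}$ therefore has cokernel
\[
E'\Big/\Big(yE'+\sum_tx^{m-t}L'_{c_t}\Big)\cong\cO/x^{\,a'+\omega(b,b')},\qquad
\omega(b,b')=\min_{1\le t\le m}\big(m-t+\#\{c'\in b':c'<c_t\}\big).
\]
The right side of \eqref{eq:system} has class $-x^a$ there. So \eqref{eq:system} is solvable exactly when $a\ge a'+\omega(b,b')$, and then its solutions form an affine space of dimension $a'+\omega(b,b')$.

\emph{Step 3. Counting.} Put $\omega_j=\omega(b_j,b_{j+1})$ for $j<v$, and $\omega_v=a_{v+1}=0$. By Lemma~\ref{lem:linear} and induction on $v$, a piece is non-empty exactly when all $e_j=a_j-a_{j+1}-\omega_j$ are non-negative. It is then an affine space of dimension $d=\sum_j(a_{j+1}+\omega_j)$, in colength $n=\sum_ja_j$. Thus
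\[
q^dQ^n=\prod_{j=1}^v\big(Q(qQ)^{j-1}\big)^{e_j}(qQ)^{j\omega_j}.
\]
For complete chains, $(b_1,\dots,b_v)$ runs over the $N!/m!^v$ ordered partitions of $\{1,\dots,N\}$ into sets of size $m$. The formula follows, with $B^{\sH}(q)=\sum_{(b_j)}q^{\sum_jj\omega_j}$.
\end{proof}

\section{Chern numbers and Lagrange inversion}\label{sec:lagrange}

This section contains the main step. We work over $\CC$ and use intersection theory as in \cite{Fulton}.

\begin{theorem}\label{thm:lagrange}
For all $\nu$, $d\ge0$ and $n\in\ZZ$ there are isomorphisms
\[
\Phi:A_d\big(P^n_\nu(E^{\sQ})\big)\xrightarrow{\ \sim\ }A_d\big(P^{n+d}_\nu(E^{\sH})\big)
\]
which commute with pushforward along all forgetful maps.
\end{theorem}

We first define $\Phi$ on Chern numbers, then construct enough cycles on both sides, and finally compare ranks.

\subsection{The transform}
Let $\Lambda=\ZZ[\phi_0^{\pm1},\phi_1,\phi_2,\dots]$ and $\phi(\xi)=\sum_i\phi_i\xi^i$. For a vector bundle $\mathcal V$, let $\phi(\mathcal V)$ be the product of the values of $\phi$ at its Chern roots. On $P^n_\nu(E)$ let $\xi_1,\dots,\xi_N$ be the Chern roots of $L_1/L_2,\dots,L_\ell/L_{\ell+1}$, in this order.

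Let $\fS_\nu\subseteq\fS_N$ be the Young subgroup. Denote by $\cD_\nu$ the group of $\Lambda$-linear maps
\[
D:\Lambda[[\xi_1,\dots,\xi_N]]^{\fS_\nu}\to\Lambda
\]
which vanish on all series of sufficiently high order. It is a module over the ring of invariant series, by $(fD)(g)=D(fg)$. A cycle $\alpha\in A_*(P^n_\nu(E))$ defines an element $\br\alpha\in\cD_\nu$ by
\[
\br\alpha(g)=\int_\alpha\phi(E/L_1)\,g(\xi_1,\dots,\xi_N).
\]
Give $\phi_i$ bidegree $(1,i)$ and $\xi_i$ bidegree $(0,-1)$. Then $\phi(\xi_i)$ has bidegree $(1,0)$. So $\br\alpha$ has bidegree $(n,d)$ if $\alpha$ has dimension $d$.

Pushforward along the map forgetting $L_i$, for $i\ge2$, corresponds to restricting $\br\alpha$ to a smaller ring of invariants. The \emph{rotation} $\tau(L_1,\dots,L_\ell)=(L_2,\dots,L_\ell,hL_1)$ satisfies
\begin{equation}\label{eq:rotation}
\br{\tau_*\alpha}(g)=\br\alpha\big(\phi(\xi_1)\cdots\phi(\xi_{\nu_1})\,g(\xi_{\nu_1+1},\dots,\xi_N,\xi_1,\dots,\xi_{\nu_1})\big),
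\end{equation}
because $hL_1/hL_2\cong L_1/L_2$. Forgetting $L_1$ is the same as rotating and then forgetting the last member.

Put $w(\xi)=\xi/\phi(\xi)$, and define $\psi(\xi)=\sum_i\psi_i\xi^i$ by
\[
\psi(w(\xi))=\phi(\xi).
\]
Thus $\xi\psi(\xi)$ is the compositional inverse of $\xi/\phi(\xi)$. Comparing coefficients gives $\psi_0=\phi_0$ and $\psi_i\in\phi_0^i\phi_i+\ZZ[\phi_0^{\pm1},\dots,\phi_{i-1}]$ for $i\ge1$. Hence
\[
\theta:\ \phi_i\mapsto\psi_i,\quad\xi_i\mapsto w(\xi_i)
\]
is a continuous automorphism of the ring $\Lambda[[\xi_1,\dots,\xi_N]]$. It commutes with $\fS_N$, and by the definition of $\psi$ it fixes every $\phi(\xi_i)$. Define an additive automorphism of $\cD_\nu$ by
\[
\Phi D=\theta\circ D\circ\theta^{-1}.
\]

\begin{lemma}\label{lem:Phi}
The map $\Phi$ sends bidegree $(n,d)$ to bidegree $(n+d,d)$, and $\Phi(fD)=\theta(f)\,\Phi D$. It commutes with permutations of the $\xi_i$, with multiplication by the $\phi(\xi_i)$, and with the operations describing the forgetful maps.
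\end{lemma}
\begin{proof}
The series $w(\xi_i)$ has bidegree $(-1,-1)$, so $\psi_i$ has bidegree $(1+i,i)$. Thus $\theta$ acts on bidegrees as stated. The rest follows from the properties of $\theta$ just noted.
\end{proof}

\begin{example}
We have $\psi_1=\phi_0\phi_1$ and $\psi_2=\phi_0^2\phi_2+\phi_0\phi_1^2$. For $v\ge3$, a plane in $\Quot_1(\cO^v)=\PP^{v-1}$ has $\int\phi=\phi_2$. It corresponds to a surface in colength three with $\int\phi=\psi_2$, that is, with $c_1^2=3$ and $c_2=1$. This is the punctual Hilbert scheme of three points of the plane.
\end{example}

\subsection{Cycles on the varieties of complete chains}
Let $\cD=\cD_{(1,\dots,1)}$. Let $\cM^{\sQ},\cM^{\sH}\subseteq\cD$ be the images of $\bigoplus_nA_*(Y^n(E))$ for $E=E^{\sQ},E^{\sH}$.

Divide $\xi_1,\dots,\xi_N$ into $m$ consecutive blocks of size $v$. Let $V$ be the product of the Vandermonde determinants of the blocks, of degree $\delta=m\binom v2$. Let $\operatorname{Alt}$ be the alternating sum over $\fS_v^m$, and define $\Delta\in\cD$ by
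\[
\Delta(g)=\big(\operatorname{Alt}(g)/V\big)\big|_{\xi=0}.
\]
Up to sign, this is integration over a product of $m$ copies of the variety of complete flags in $\CC^v$.

\begin{lemma}\label{lem:operators}
Let $\cM$ be either $\cM^{\sQ}$ or $\cM^{\sH}$.
\begin{enumerate}[label=(\alph*)]
\item $\cM$ is stable under $\fS_N$.
\item $\cM$ is stable under multiplication by each $\phi(\xi_i)$.
\item $\cM^{\sQ}$ is stable under each $\xi_i$, and $\cM^{\sH}$ under each $w(\xi_i)$.
\item If $D,D'\in\cM$, then $D'(1)\,D\in\cM$.
\item $\Delta\in\cM^{\sQ}$ and $\Phi\Delta\in\cM^{\sH}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that a section of a line bundle $\mathcal L$ refines $c_1(\mathcal L)\cap\alpha$ to a class on its zero locus \cite[\S2.3]{Fulton}.

(a) Let $1\le i<N$. The module $L_i/L_{i+2}$ is killed by $h$, and $x$ acts on it through a map of line bundles $L_i/L_{i+1}\to L_{i+1}/L_{i+2}$. Since $\mm=(x,h)$, the zero locus of this map consists of the chains with $\mm L_i\subseteq L_{i+2}$. On this locus, forgetting $L_{i+1}$ is a $\PP^1$-bundle $\rho$. Let $\alpha'$ be the class on this locus refining $(\xi_{i+1}-\xi_i)\cap\alpha$, and put
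\begin{equation}\label{eq:reflection}
\sigma_i\alpha=\alpha+\rho^*\rho_*\alpha' .
\end{equation}
Integration along $\rho$ sends $g$ to $(g-s_ig)/(\xi_i-\xi_{i+1})$, where $s_i$ exchanges $\xi_i$ and $\xi_{i+1}$. Therefore
\[
\br{\sigma_i\alpha}(g)=\br\alpha\Big(g+(\xi_{i+1}-\xi_i)\frac{g-s_ig}{\xi_i-\xi_{i+1}}\Big)=\br\alpha(s_ig).
\]

(b) Combine (a) with \eqref{eq:rotation}.

(c) For $\cM^{\sQ}$ use the cap product. Now let $E=E^{\sH}$. The rotation embeds $Y^{n-1}(E)$ in $Y^n(E)$ as the locus $L_N\subseteq hE$. The natural map $L_N/L_{N+1}\to E/hE$ takes values in the socle of $E/hE\cong\CC[x]/x^N$, which is a fixed line. So this locus is the zero set of a section of $(L_N/L_{N+1})^\vee$. Hence for every $\alpha$ there is a class $\beta$ with $\tau_*\beta=\xi_N\cap\alpha$. By \eqref{eq:rotation}, $\br\beta$ is a permutation of $\phi(\xi_N)^{-1}\xi_N\br\alpha=w(\xi_N)\br\alpha$. Now apply (a).

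(d) Let $D=\br\alpha$ with $\alpha\in A_*(Y^n(E))$. By pushing forward to $L_1$, we may write $D'(1)=\int_\beta\phi(E/K)$, where $\beta\in A_*(\Quot_{n'}(E))$ and $K$ is the universal submodule. Replace $E$ by its polynomial model $\mathbf E=\CC[x]^v$ or $\CC[x,y]/y^v$. Let $\mathcal Y\to\AAA^1$ be the projective family whose fibre over $c$ consists of the complete chains in $\mathbf E$ with
\[
\col L_1=n+n',\qquad L_1\supseteq\big(x(x-c)\big)^{n+n'}\mathbf E .
\]
Its reduced fibre over $0$ is $Y^{n+n'}(E)$.

For $c\ne0$ let $K_c$ be the translate of $K$ with $\mathbf E/K_c$ supported at $(c,0)$. As $h$ is invertible at that point, $(L_\bullet,K,c)\mapsto(L_\bullet\cap K_c)$ is a morphism $Y^n(E)\times\Quot_{n'}(E)\times\GG_m\to\mathcal Y$. The new chain has the same successive quotients as $L_\bullet$, and $\mathbf E/(L_1\cap K_c)\cong E/L_1\oplus E/K$ as a vector bundle. Push forward $\alpha\times\beta\times[\GG_m]$, take the closure, and intersect with the fibre over $0$. By conservation of number \cite[\S10.2]{Fulton}, the resulting cycle has functional $D'(1)D$.

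(e) Let $L^*=E$ if $E=E^{\sQ}$, and $L^*=(x^m,y)^{v-1}E$ if $E=E^{\sH}$. Its colength is $0$, respectively $\delta$. In both cases $yL^*\subseteq x^mL^*$, so $hL^*=x^mL^*$ by comparing colengths. The complete chains refining $L^*\supset xL^*\supset\dots\supset x^mL^*$ form a product of $m$ flag varieties. Hence $\Delta\in\cM^{\sQ}$ and $\phi_0^\delta\Delta\in\cM^{\sH}$. The series $\theta(V)/V$ has constant term $\phi_0^{-\delta}$, and $\theta$ commutes with $\operatorname{Alt}$. So $\Delta(\theta g)=\phi_0^{-\delta}\,\theta(\Delta(g))$ for all $g$, which means $\Phi\Delta=\phi_0^\delta\Delta$.
\end{proof}

\subsection{A lower bound}
The next lemma measures what the operations above generate. Its combinatorial part is the leading-monomial argument of Bergeron, Garsia and Procesi \cite{BG,GP}.

\begin{lemma}\label{lem:lower}
There are a polynomial $B$ with $B(1)=N!/m!^v$ and a bigraded direct summand $\cM_0$ of the abelian group $\cD$, of bigraded rank $B(q)/(Q;q)_v$, such that $\cM_0\subseteq\cM^{\sQ}$ and $\Phi\cM_0\subseteq\cM^{\sH}$.
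\end{lemma}
\begin{proof}
Let $\cM=\cM^{\sQ}\cap\Phi^{-1}\cM^{\sH}$. By Lemmas~\ref{lem:Phi} and~\ref{lem:operators}, it contains $\Delta$ and is stable under $\fS_N$, the $\xi_i$ and the $\phi(\xi_i)$. Since $(\Phi D')(1)=\theta(D'(1))$, it also has property (d) of Lemma~\ref{lem:operators}.

Let $\xi^\kappa$ be the monomial with exponents $v-1,\dots,1,0$ in each block. For $0\le j<v$ the element $D'=\phi(\xi_1)\,(\xi^\kappa/\xi_1^{j})\,\Delta$ lies in $\cM$ and has $D'(1)=\pm\phi_j$. So $\cM$ is a module over $\ZZ[\phi_0,\dots,\phi_{v-1}]$.

Identify $\cD$ with $\Lambda[\Xi_1,\dots,\Xi_N]$, the monomials $\Xi^\beta$ being dual to the $\xi^\beta$. Then $\xi_i$ lowers the exponent of $\Xi_i$ by one, and $\Delta=\pm V(\Xi)$. Order monomials lexicographically with $\Xi_N>\dots>\Xi_1$.

Take the Young diagram with $v$ rows of length $m$, numbered from $0$. For $i=N,N-1,\dots,1$ choose a non-empty row, with number $\beta_i$. Remove the final box of the last row having the same length as the chosen one, and label it $i$. By Pascal's rule for multinomial coefficients, there are $N!/m!^v$ possible words $\beta$. The labels form a standard tableau in which $i$ lies in a row $e_i\ge\beta_i$. Let $\Delta'$ be a permutation of $\Delta$ whose blocks are the columns of this tableau. Its leading term is $\pm\Xi^e$. Therefore
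\[
D_\beta=\xi^{e-\beta}\Delta'\in\cM\cap\ZZ[\Xi_1,\dots,\Xi_N]
\]
has leading term $\pm\Xi^\beta$ and bidegree $(0,|\beta|)$. The $D_\beta$ thus form a basis of a direct summand of $\ZZ[\Xi_1,\dots,\Xi_N]$. Let $\cM_0$ be their span over $\ZZ[\phi_0,\dots,\phi_{v-1}]$, and $B(q)=\sum_\beta q^{|\beta|}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lagrange}}
We show that $\alpha\mapsto\br\alpha$ is injective on both sides and that $\Phi$ carries one image onto the other. The theorem then follows from Lemma~\ref{lem:Phi}.

\emph{Step 1. Complete chains.} By Propositions~\ref{prop:chainsQ} and~\ref{prop:chainsH} and Lemma~\ref{lem:lower}, we have coefficientwise inequalities
\[
\frac{B^{\sQ}(q)}{(Q;q)_v}\ge\frac{B(q)}{(Q;q)_v},\qquad\frac{B^{\sH}(qQ)}{(Q;qQ)_v}\ge\frac{B(qQ)}{(Q;qQ)_v}.
\]
The terms $q^dQ^0$ of the first give $B^{\sQ}\ge B$. The terms $q^dQ^d$ of the second give $B^{\sH}\ge B$. All three polynomials have the same value at $1$, so they are equal. (The equality $B^{\sH}=B^{\sQ}$ is also an instance of the energy formula for Kostka polynomials \cite{NY}.)

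In each bidegree, $A_*(Y(E^{\sQ}))$ is thus a free group of the same finite rank as $\cM_0$, and its image contains $\cM_0$. So it injects into $\cD$, and $\cM^{\sQ}/\cM_0$ is torsion. As $\cD/\cM_0$ is torsion-free, $\cM^{\sQ}=\cM_0$. In the same way $A_*(Y(E^{\sH}))$ injects, with image $\cM^{\sH}=\Phi\cM_0$.

\emph{Step 2. Images for arbitrary $\nu$.} Let $\pi:Y^n(E)\to P^n_\nu(E)$ be the projection. It is surjective on $K$-points for every field $K\supseteq\CC$, since every chain has a complete refinement over $K$. So $\pi_*$ is surjective on Chow groups \cite[Lem.~18.3]{Fulton}. The two images in $\cD_\nu$ are therefore the restrictions of $\cM_0$ and $\Phi\cM_0$, and they correspond under $\Phi$.

\emph{Step 3. Injectivity for arbitrary $\nu$.} By Step 1 the operators \eqref{eq:reflection} define an action of $\fS_N$ on $A_*(Y^n(E))$. Suppose $\br{\pi_*\alpha}=0$. Then $\br\alpha$ vanishes on $\fS_\nu$-invariants, so $\sum_{\sigma\in\fS_\nu}\sigma\alpha=0$, again by Step 1. If $s_i\in\fS_\nu$, then $\pi$ contracts the fibres of the $\PP^1$-bundle $\rho$ in \eqref{eq:reflection}, so $\pi_*\sigma_i=\pi_*$. Hence $|\fS_\nu|\,\pi_*\alpha=0$. The variety $P^n_\nu(E)$ is paved, so its Chow groups are torsion-free and $\pi_*\alpha=0$.\qed

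\section{The Betti numbers}\label{sec:betti}

We now assemble the proofs of Theorems~\ref{thmA} and~\ref{thmB}, and then treat thickened cusps.

\subsection{Two smooth branches}
\begin{proof}[Proof of Theorem~\ref{thmB}]
For $v=0$ the first assertion is trivial, so let $v\ge1$. By \eqref{eq:Sigma} and Theorem~\ref{thm:lagrange}, the part of $C^{n+d,k}_\bullet(E^{\sH})$ formed by $d$-dimensional cycles is isomorphic to the same part of $C^{n,k}_\bullet(E^{\sQ})$. By Propositions~\ref{prop:chainsQ}(b) and~\ref{prop:chainsH}, Proposition~\ref{prop:cube}(b) applies to both modules. It gives property (S), and $\Phi$ induces the asserted isomorphisms on $H_0$. With Proposition~\ref{prop:quot} we obtain
\begin{equation}\label{eq:fatline}
\sum_{n,k}p(X^n_k(E^{\sH});q)\,Q^nz^k=g_{v;m}(qQ,Q,z).
\end{equation}
By Corollary~\ref{cor:peel}(b) and induction on $u$, every $X^n_k(R/h^uy^v)$ has property (S). Their polynomials $p$ obey the recursion of Corollary~\ref{cor:peel}(a) with $r=1$ and $q$ in place of $\LL$. This gives the last formula.
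\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The contact strata form a filtrable partition of $\Hilb_n(C_{u,v;m},0)$. So (a) is Theorem~\ref{thmB} at $z=1$. Part (b) is Proposition~\ref{prop:quot}, and (c) follows because the groups are free of equal rank.

Now let $\kk$ be arbitrary. By Propositions~\ref{prop:cube}(a) and~\ref{prop:chainsH}, the class of $X^n_k(E^{\sH})$ is $\sum_S(-1)^{|S|}p(\Sigma_S;\LL)$, where $p$ is computed over $\CC$. As $C_\bullet$ is a resolution, this equals $p(X^n_k(E^{\sH});\LL)$. The motivic statement follows from \eqref{eq:fatline}, Corollary~\ref{cor:peel}(a) and Proposition~\ref{prop:quot}.
\end{proof}

\subsection{Thickened double points}
\begin{corollary}\label{cor:double}
If the reduction of a complex plane curve germ $C$ has multiplicity at most two, then every $\Hilb_n(C,0)$ has property \textup{(S)}.
\end{corollary}
\begin{proof}
By Theorem~\ref{thmA} only the germs $\{f^v=0\}$ with $f=y^2-x^{2m+1}$ remain. We pave their Hilbert schemes. Put $R_i=\CC[[t^2,t^{2i+1}]]$, so that $R/f=R_m$. An ideal $M\subseteq R_m$ of finite colength equals $\alpha R_i$ for some $0\le i\le m$, where $\alpha\in M$ is any element of minimal valuation $e$. Its dual is $M^\vee=\alpha^{-1}t^{2(m-i)}R_i$. The pair $(i,e)$ is equivalent to the set of valuations of $M$, so it defines a filtrable partition.

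Let $J\subseteq R$ have finite colength and image $M'=\alpha'R_{i'}$ in $R_m$, with data $(i',e')$. The ideals $I$ with $(I:f)=J$ and image $M$ are the splittings over $M$ of
\[
0\to R/J\xrightarrow{\ f\ }R/fJ\to R_m\to0 .
\]
The $R$-module $M$ is resolved by a square matrix. Hence $\Hom_R(M,R/J)$ has the same dimension as $\Ext^1_R(M,R/J)=M^\vee/M'M^\vee$, and the obstruction to splitting is the class of $1\in M^\vee$. With $\mu=\min(i,i')$, this dimension is $e'-i+\mu$. The obstruction vanishes exactly when $\alpha=t^{2(m-i)}\alpha'\eta$ with $\eta\in R_\mu$, and every such $\eta$ gives an ideal $M\subseteq M'$.

The elements of $R_\mu$ of a given valuation $c$, if there are any, form the set $t^cR_{\mu'}^\times$ with $\mu'=\max(\mu-\lfloor c/2\rfloor,0)$. So for fixed $(i,e)$ the admissible $M$, if there are any, form the affine space $R_{\mu'}^\times/R_i^\times$. For fixed $(i',e')$, reduced echelon form gives a choice of $\alpha'$ depending regularly on $M'$. By Lemma~\ref{lem:linear} and induction on $v$, the data of the images of the ideals $(I:f^j)$, $0\le j<v$, cut out an affine paving.
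\end{proof}

\section{The fat node in higher rank}\label{sec:rank}

This section proves Theorem~\ref{thmC}, refined by contact length. The field is arbitrary. We take $h=x$ and $E=(R/y^v)^r$, so that $N=rv$.

We use the formula of Haglund, Haiman and Loehr \cite[Thm.~2.2]{HHL}. Number the boxes of the rectangle $(r^v)$ in their reading order, by $p=rb+j$ with $0\le b<v$ and $1\le j\le r$. Box $p$ has leg $b$ and arm $r-j$, and the formula reads
\begin{equation}\label{eq:HHL}
\widetilde H_{(r^v)}[X;q,t]=\sum_{c_1,\dots,c_N\ge1}X_{c_1}\cdots X_{c_N}\;q^{\#\{p<p'<p+r\,:\,c_p>c_{p'}\}}\prod_{\substack{p=rb+j\le N-r\\c_p>c_{p+r}}}t^{b+1}q^{j-r}.
\end{equation}
Mellit \cite{Mellit} obtained modified Macdonald polynomials as weighted point counts of affine Springer fibres of nilpotent matrices. The next statement is a version with pavings, whose cell dimensions produce \eqref{eq:HHL}.

\begin{proposition}\label{prop:macdonald}
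Every $P^n_\nu(E)$ has an affine paving. With $s=Q\LL^r$, the series $\sum_n[P^n_\nu(E)]Q^n$ is the coefficient of $X^\nu$ in
\[
\widetilde H_{(r^v)}[X;\LL,s]\Big/\prod_{b=0}^{v-1}(Qs^b;\LL)_r .
\]
\end{proposition}
\begin{proof}
For $p=rb+j$ let $\epsilon_p\in E$ be $y^b$ times the $j$-th basis vector, and put $\epsilon_p=0$ for $p>N$. The submodules $F_p=\sum_{p'\ge p}\cO\epsilon_{p'}$ satisfy $yF_p=F_{p+r}$. A chain induces on $F_p/F_{p+1}\cong\cO$ a chain $(x^{a_p+[i>c_p]}\cO)_i$, with $a_p\ge0$ and $1\le c_p\le\ell$. Here $\nu_i=\#\{p:c_p=i\}$ and $n=\sum a_p$. These data define a filtrable partition.

Let $L'_\bullet$ be a chain in $F_{p+1}$, and fix $a=a_p$ and $c=c_p$. An extension to $F_p$ is obtained by adjoining one generator:
\[
L_i=L'_i+\cO\,x^{[i>c]}(x^a\epsilon_p+\gamma),\qquad\gamma\in F_{p+1}/L'_c .
\]
The class $\gamma$ is unique. The only condition on it is stability under $y$, namely $y\gamma=-x^a\epsilon_{p+r}$ in $F_{p+1}/L'_c$. The cokernel of $y$ on this space is $F_{p+1}/(F_{p+r+1}+L'_c)$. So the equation is solvable exactly when $p+r>N$ or $a\ge a_{p+r}+[c>c_{p+r}]$. Its solutions then form an affine space of dimension $\sum_{p<p'\le p+r}(a_{p'}+[c>c_{p'}])$, all indices being at most $N$. By Lemma~\ref{lem:linear} the non-empty pieces are affine spaces, of dimension
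\[
d=\sum_pa_p\min(p-1,r)+\#\{p<p'\le p+r:c_p>c_{p'}\}.
\]

Write $a_p=a_{p+r}+[c_p>c_{p+r}]+e_p$, omitting the first two terms if $p+r>N$. The $e_p\ge0$ are arbitrary. Raising $e_p$ by one, for $p=rb+j$, raises $a_p,a_{p-r},\dots,a_j$. This multiplies $\LL^dQ^n$ by $Q^{b+1}\LL^{rb+j-1}=Qs^b\LL^{j-1}$, so the sum over the $e_p$ gives the denominator. An inequality $c_p>c_{p+r}$ contributes the same factor and one further $\LL$, in total $s^{b+1}\LL^{j-r}$. The remaining contribution is from the pairs $p<p'<p+r$. This is \eqref{eq:HHL}.
\end{proof}

\begin{theorem}\label{thm:rank}
With contact lengths taken along $\{x=0\}$ and $s=Q\LL^r$, in $\Kvar[z][[Q]]$,
\[
\sum_{n,k}\big[X^n_k\big((R/x^uy^v)^r\big)\big]\,Q^nz^k=\frac{\widetilde H_{(r^v)}[1-Q+Qs^uz;\LL,s]}{\prod_{b=0}^{u-1}(Qs^bz;\LL)_r\ \prod_{b=0}^{v-1}(Qs^b;\LL)_r}.
\]
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:peel}(a) it suffices to treat $u=0$. Let $\mathcal F$ be the symmetric function in Proposition~\ref{prop:macdonald}. Write $\mathsf h_i$ and $\mathsf e_i$ for the complete and elementary symmetric functions. The coefficient of $X^\nu$ in $\mathcal F$ is the Hall product $(\mathcal F,\mathsf h_\nu)$. In \eqref{eq:Sigma}, the sets $S$ with $j_p=k+i$ correspond to the compositions $\alpha$ of $i$ into positive parts. So Proposition~\ref{prop:cube}(a) gives
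\[
\sum_{n,k}[X^n_k(E)]\,Q^nz^k=\sum_{i+k\le N}Q^{i+k}z^k\sum_{\alpha\models i}(-1)^{\ell(\alpha)}\big(\mathcal F,\mathsf h_\alpha\mathsf h_k\mathsf h_{N-i-k}\big).
\]
Now $\sum_{\alpha\models i}(-1)^{\ell(\alpha)}\mathsf h_\alpha=(-1)^i\mathsf e_i$. By the Cauchy identity, the right side is
\[
\sum_{i+k\le N}(-Q)^i(Qz)^k\big(\mathcal F,\mathsf e_i\mathsf h_k\mathsf h_{N-i-k}\big)=\mathcal F[1-Q+Qz].\qedhere
\]
\end{proof}

Setting $z=1$ proves Theorem~\ref{thmC}.

\begin{example}\label{ex:negative}
Let $r=v=2$ and $u=0$. The coefficient of $z^2$ in Theorem~\ref{thm:rank} is
\[
Q^2\,\frac{1+\LL+s+\LL s+\LL^2+s^2-Q(\LL+s+2\LL s+\LL^2s+\LL s^2)}{(1-Q\LL)(1-Qs)(1-Q\LL s)},\qquad s=Q\LL^2 .
\]
Hence $[X^5_2((R/y^2)^2)]=2\LL^6+5\LL^5+2\LL^4-\LL^3$. The negative coefficient forces odd cohomology with compact supports. So contact strata in rank two need not have property (S).
\end{example}

\section{Questions}\label{sec:questions}

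Two natural strengthenings of Theorem~\ref{thmA} are not settled here.

\begin{question}[pavings]
Does $\Hilb_n(C_{u,v;m},0)$ have an affine paving? For $m=1$ this is the remaining part of \cite[Question~11.2]{HJO}. By Theorem~\ref{thmA}, neither the integral homology groups nor the Chow groups obstruct one.
\end{question}

\begin{question}[higher rank]
Does $\Quot_n((R/x^uy^v)^r)$ have property (S) for $r\ge2$, so that Theorem~\ref{thmC} gives its Betti numbers? By Example~\ref{ex:negative}, a proof could not treat the contact strata one at a time.
\end{question}

\end{document}
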